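\documentclass[11pt,fleqn]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\numpar{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\swapnumbers
\newtheorem{Theorem}[para]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Proposition*}{Proposition}
\newtheorem*{Lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition*}{Definition}
\newtheorem*{Example*}{Example}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\N{\mathcal N}
\newcommand\OO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\gl{\mathfrak{gl}}

\title{A short construction of Gelfand-Tsetlin modules\\ over $\gl(n)$ with arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
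Ram\'irez and Zadunaisky attached to every character of the Gelfand-Tsetlin
subalgebra of $U(\gl(n,\CC))$ a Gelfand-Tsetlin module in which it occurs, and
determined the support and the multiplicities of that module. We give a short
proof of their theorem. We identify their lattice of derived tableaux with the
module generated by the ordinary tableaux over a nil-Hecke algebra, after which
the result follows from the Leibniz rule and a dimension count. No dual bases,
Schubert polynomials or coinvariant algebras are needed.
\end{abstract}
\noindent\textbf{MSC 2020 Classification:} 17B10.\\
\noindent\textbf{Keywords:} Gelfand-Tsetlin modules, derived tableaux, divided
differences.

\section{Introduction}

In \cite{GT} I.~Gelfand and M.~Tsetlin described each finite dimensional simple
module over $U=U(\gl(n,\CC))$ by means of a basis of triangular arrays, now
called Gelfand-Tsetlin (GT) tableaux. The generators of $U$ act by shifting
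entries, with coefficients that are rational functions of the entries. The
basis diagonalizes a commutative subalgebra $\Gamma\subset U$, whose characters
$\chi_v$ are indexed by complex tableaux $T(v)$ up to permutations within rows.
A \emph{GT module} is a finitely generated $U$-module which is the sum of its
generalized $\Gamma$-eigenspaces.

S.~Ovsienko \cite{Ovs} showed that every character occurs in some GT module.
Explicit modules are harder to come by, because the GT formulas acquire poles
when two entries of a row differ by an integer. Y.~Drozd, V.~Futorny and
S.~Ovsienko \cite{DFO} treated the generic case, where this does not happen,
and various singular cases were settled in \cite{FGR16,FGR17,Zad,Vis}. The
general case is due to L.~E.~Ram\'irez and P.~Zadunaisky \cite{RZ}. They
construct a $U$-stable lattice $L_\eta$ of \emph{derived tableaux}, specialize
it at a point $v$ with stabilizer $S_\eta$, and prove that the result $V(T(v))$
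is a GT module whose characters are the $\chi_{v+z}$, with $z$ an integral
shift. The multiplicity of $\chi_{v+z}$ is the size of the $S_\eta$-orbit of
$z$. The purpose of this article is to prove these statements, for the same
lattice and the same module, by elementary means.

The earlier proofs known to us obtain the multiplicities from the structure of
a polynomial ring over its symmetric polynomials. In \cite{RZ} one inverts a
matrix of divided differences of the Vandermonde determinant, and then studies
the structure constants of the resulting dual basis. N.~Early, V.~Mazorchuk and
E.~Vishnyakova \cite{EMV} work inside $\Gamma^*$. They rewrite the GT formulas
in terms of divided differences, and prove that their spanning set is a basis
using theorems of Soergel and of Bernstein, Gelfand and Gelfand on coinvariant
algebras. The treatment in \cite{FGRZa} uses Schubert and Postnikov-Stanley
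polynomials, and the one in \cite{MV} uses the Chevalley-Shephard-Todd theorem.
That every character occurs in \emph{some} module has a very short proof
\cite{EMV,Har}, which by itself gives no multiplicities.

Our argument runs as follows. Let $V_K$ be the space with the integral tableaux
as a basis over the field $K$ of rational functions. It carries an action of
$U$ and a commuting action of the nil-Hecke algebra $H$, generated by the
divided differences of $S_\eta$ and by suitable functions regular at $v$. The
main observation is that \emph{$L_\eta$ is the $H$-module generated by the
tableaux}: the symmetrization in the definition of derived tableaux is just a
unitriangular change of basis. Since $H$ contains $S_\eta$, the $H$-module
generated by one tableau contains its whole orbit, and it has an obvious
spanning set with as many elements as that orbit. So it is free, and the
multiplicities are known before we specialize. The Leibniz rule then shows that
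$\Gamma$ acts by triangular matrices.

Several ingredients are borrowed. The module $V_K$ comes from \cite{Zad}.
Counting generators to prove freeness, and cancelling poles by antisymmetry,
both appear in \cite{RZ}, where they are applied after the matrix inversion
mentioned above. The use of unsymmetrized divided differences and the Leibniz
rule to compute the action of $\Gamma$ is from \cite{EMV}, the closest earlier
work. Nil-Hecke algebras are due to Kostant and Kumar \cite{KK}, and the
advantage of keeping the group instead of passing to its invariants is a theme
of Webster's work \cite{Web}. Our contribution is the above description of
$L_\eta$, which lets these elementary steps carry the whole proof. We also
check finite generation, which is part of the definition of a GT module in
\cite{RZ} but is not addressed in the proof given there. We claim no novelty
for that fact; cyclic submodules of $V(T(v))$ are studied in depth in
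\cite{FGRZb}. Apart from basic algebra, we quote only the classical theorem of
Gelfand, Tsetlin and Zhelobenko and the product rule \eqref{nil} for divided
differences.

\medskip
Section \ref{S:prelim} fixes notation. Section \ref{S:gt} recalls the GT
formulas and derives from them the module $V_K$. Section \ref{S:dd} contains
the one lemma on divided differences that we need. In section \ref{S:singular}
we describe $L_\eta$, prove that it is $U$-stable (Theorem \ref{T:stable}), and
prove the main result (Theorem \ref{T:main}).

\section{Preliminaries}\label{S:prelim}

\numpar\textbf{Points.}
Fix $n\geq1$ and put $\mu=(1,2,\dots,n)$. A \emph{point} $p\in\CC^\mu$ is an
array of complex numbers $p_{k,i}$ indexed by the \emph{positions} $(k,i)$,
$1\leq i\leq k\leq n$. We call $k$ the row of the position. Let $\delta^{k,i}$
be the standard basis of $\CC^\mu$, and let $\ZZ^\mu_0$ be the group generated
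by the $\delta^{k,i}$ with $k<n$. We write $\CC[X]$ for the polynomial ring in
the coordinates $x_{k,i}$ and $K$ for its fraction field. The group
$S_\mu=S_1\times\dots\times S_n$ permutes the positions within each row, and
acts by $\sigma(\delta^{k,i})=\delta^{\sigma(k,i)}$ and
$\sigma(x_{k,i})=x_{\sigma(k,i)}$. A transposition is \emph{simple} if it
exchanges adjacent positions, and $\ell$ is the corresponding length function.

\numpar\textbf{Refinements and shuffles.}\label{shuffles}
A \emph{refinement} $\eta$ is a partition of each row into intervals, called
\emph{blocks}; we always take the blocks of row $n$ to be singletons. Let
$S_\eta\subset S_\mu$ be the subgroup preserving every block, and let $\eta!$
be its order. From now on $\eta$ is fixed, and $W=S_\eta$.

Let $\N_\eta$ be the set of those $z\in\ZZ^\mu_0$ that are weakly decreasing
along every block. It meets each $W$-orbit of $\ZZ^\mu_0$ exactly once. For
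$z\in\N_\eta$, cutting the blocks of $\eta$ into intervals on which $z$ is
constant, as large as possible, gives a refinement $\epsilon(z)$, and the
stabilizer of $z$ in $W$ is $W_z=S_{\epsilon(z)}$. Let $W^z$ be the set of
\emph{shuffles}, the elements of $W$ that are increasing on each block of
$\epsilon(z)$. Each coset $\sigma W_z$ contains exactly one shuffle, so
\[
  |W^z|=|Wz|=\eta!/\epsilon(z)!.
\]
If $\sigma\in W$ is not a shuffle, it reverses two adjacent positions in a block
of $\epsilon(z)$. Hence $\sigma=\sigma's$ with $s\in W_z$ simple and
$\ell(\sigma')=\ell(\sigma)-1$.

\section{Gelfand-Tsetlin modules}\label{S:gt}

\numpar
Embed $\gl(k,\CC)$ in $\gl(n,\CC)$ as the upper left corner. The \emph{GT
subalgebra} $\Gamma\subset U$ is generated by the centers of the algebras
$U(\gl(k,\CC))$ for $1\leq k\leq n$. Given a $U$-module $M$ and a character
$\chi:\Gamma\to\CC$, let $M[\chi]$ be the space of vectors killed by a power of
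$\ker\chi$.

\begin{Definition*}
A \emph{GT module} is a finitely generated $U$-module $M$ such that
$M=\bigoplus_\chi M[\chi]$. The \emph{multiplicity} of $\chi$ is
$\dim M[\chi]$, and the \emph{support} of $M$ is the set of characters with
nonzero multiplicity.
\end{Definition*}

\numpar\textbf{Gelfand-Tsetlin tableaux.}
A point $p$ is \emph{standard} if it is integral and
$p_{k+1,i}\geq p_{k,i}>p_{k+1,i+1}$ whenever $i\leq k<n$. Put
\[
  e^\pm_{k,i}=\mp\frac{\prod_{j=1}^{k\pm1}(x_{k,i}-x_{k\pm1,j})}
  {\prod_{j\neq i}(x_{k,i}-x_{k,j})}\quad(k<n),\qquad
  h_k=\sum_{j=1}^kx_{k,j}-\sum_{j=1}^{k-1}x_{k-1,j}+k-1,
\]
and abbreviate $E_k^+=E_{k,k+1}$ and $E_k^-=E_{k+1,k}$. Standard points have
strictly decreasing rows, so these functions are defined at them. The following
result is classical; see also \cite[Section 2]{Mol}.

\begin{Theorem*}[\cite{GT,Zh}]
There is an isomorphism $\iota:\Gamma\to\CC[X]^{S_\mu}$ with the following
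property. For all integers $\lambda_1\geq\dots\geq\lambda_n$, the simple
$U$-module of highest weight $\lambda$ has a basis of tableaux $T(p)$, indexed
by the standard points with $p_{n,i}=\lambda_i-i+1$, such that
\[
  E_k^\pm T(p)=\sum_{i=1}^ke^\pm_{k,i}(p)\,T(p\pm\delta^{k,i}),\qquad
  E_{k,k}T(p)=h_k(p)\,T(p),
\]
and $c\,T(p)=\iota(c)(p)\,T(p)$ for $c\in\Gamma$. Nonstandard tableaux are read
as zero.
\end{Theorem*}

In particular the characters of $\Gamma$ are the maps
$\chi_p:c\mapsto\iota(c)(p)$ with $p\in\CC^\mu$, and $\chi_p=\chi_q$ exactly
when $q\in S_\mu p$.

\numpar\textbf{The big GT module.}\label{big}
Let $V_K$ be the $K$-vector space with basis $\{T(z)\mid z\in\ZZ^\mu_0\}$, and
let $S_\mu$ act on it by $\sigma(fT(z))=\sigma(f)T(\sigma z)$. The next result
goes back to \cite{Zad}; we include the proof for completeness.

\begin{Proposition*}
The formulas
\[
  E_k^\pm T(z)=\sum_{i=1}^ke^\pm_{k,i}(x+z)\,T(z\pm\delta^{k,i}),\qquad
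  E_{k,k}T(z)=h_k(x+z)\,T(z)
\]
define a $K$-linear action of $U$ on $V_K$ which commutes with $S_\mu$. For
$c\in\Gamma$ we have $c\,T(z)=\iota(c)(x+z)\,T(z)$.
\end{Proposition*}
\begin{proof}
Let $a$ be a noncommutative polynomial of degree $d$ in the generators whose
value in $U$ is some $c\in\Gamma$, possibly $0$. Iterating the formulas gives
$aT(z)=\sum_ua_u(x+z)T(z+u)$, where $u$ runs over the shifts reachable in at
most $d$ steps and $a_u\in K$ does not depend on $z$. Let $p$ be an integral
point such that all the differences $p_{k+1,i}-p_{k,i}$ and
$p_{k,i}-p_{k+1,i+1}$ exceed $d$. Every point within $d$ steps of $p$ is
standard, so the same computation in a finite dimensional module gives
$\iota(c)(p)T(p)=\sum_ua_u(p)T(p+u)$. The set of such $p$ contains arbitrarily
large cubes of integral points, so it is Zariski dense. Hence $a_0=\iota(c)$
and $a_u=0$ for $u\neq0$. Taking $c=0$ shows that the relations of $U$ hold,
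and general $c$ gives the action of $\Gamma$. The action commutes with $S_\mu$
because $\sigma(e^\pm_{k,i})=e^\pm_{\sigma(k,i)}$, $\sigma(h_k)=h_k$ and
$\sigma(f(x+z))=\sigma(f)(x+\sigma z)$.
\end{proof}

\section{Divided difference operators}\label{S:dd}

\numpar
If $t\in W$ is the transposition of $(k,i)$ and $(k,j)$ with $i<j$, put
$\alpha_t=x_{k,i}-x_{k,j}$. Let $B=B_\eta$ be the localization of $\CC[X]$ at
all the polynomials
\[
  x_{k,i}-x_{k,j}-m\qquad(i<j\leq k<n,\ m\in\ZZ)
\]
other than the $\alpha_t$. It is a $W$-stable unique factorization domain, in
which the $\alpha_t$ are pairwise nonassociate primes.

The smash product $K\#W$, in which $\sigma\cdot f=\sigma(f)\sigma$, acts on $K$
and on $V_K$. By Proposition \ref{big} its action on $V_K$ commutes with $U$.
For $s\in W$ simple, the \emph{divided difference}
$\partial_s=\alpha_s^{-1}(1-s)\in K\#W$ satisfies the Leibniz rule
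\begin{equation}\label{leibniz}
  \partial_s\cdot f=s(f)\,\partial_s+\partial_s(f)\qquad(f\in K).
\end{equation}
It preserves $\CC[X]$. It also preserves $B$, since every element of $B$ can be
written with a $W$-invariant denominator that is a unit of $B$.

We recall \cite[Theorem 3.4]{BGG} that the product
$\partial_\sigma=\partial_{s_1}\cdots\partial_{s_r}$ does not depend on the
choice of a reduced word $s_1\cdots s_r$ for $\sigma\in W$, and that
\begin{equation}\label{nil}
  \partial_\sigma\partial_\tau=
  \begin{cases}
    \partial_{\sigma\tau}&\text{if }\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau),\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
These identities of operators on $\CC[X]$ hold in $K\#W$, by linear independence
of characters. The \emph{symmetrized divided differences} of \cite{RZ} are
\[
  D_\sigma=\frac1{\eta!}\sum_{w\in W}w\,\partial_\sigma\qquad(\sigma\in W).
\]

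\numpar\textbf{The nil-Hecke algebra.}\label{L:H}
Put $H=\sum_{\sigma\in W}B\,\partial_\sigma\subset K\#W$.

\begin{Lemma*}
Let $\sigma\in W$ and $f\in B$.
\begin{enumerate}
\item[(a)] $\partial_\sigma\cdot f\in\sigma(f)\,\partial_\sigma
  +\sum_{\ell(\tau)<\ell(\sigma)}B\,\partial_\tau$.
\item[(b)] $H$ is an algebra. It contains $W$, and it contains
  $\alpha_t^{-1}(1-t)$ for every transposition $t\in W$.
\item[(c)] $D_\sigma\in\partial_\sigma
  +\sum_{\ell(\tau)>\ell(\sigma)}B\,\partial_\tau$.
\end{enumerate}
\end{Lemma*}
\begin{proof}
Item (a) follows from \eqref{leibniz} and \eqref{nil} by induction on
$\ell(\sigma)$. By (a) and \eqref{nil}, $H$ is an algebra and
$J=\sum_{\tau\neq1}B\,\partial_\tau$ is a left ideal of $H$. For $s$ simple we
have $s=1-\alpha_s\partial_s\in1+J$. As $1+J$ is closed under products, we get
$W\subset1+J$. Writing $t=wsw^{-1}$ with $w\in W$ and $s$ simple gives
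$\alpha_t^{-1}(1-t)=\pm w\partial_sw^{-1}\in H$, which proves (b). Finally
$D_\sigma\in(1+J)\partial_\sigma$, so (c) follows from \eqref{nil}.
\end{proof}

\section{Singular GT modules}\label{S:singular}

\numpar\textbf{The lattice.}\label{L:basis}
We begin with the lattice of \cite{RZ}.

\begin{Definition*}
The lattice $L_\eta\subset V_K$ is the $B$-span of the \emph{derived tableaux}
$D_\sigma T(z)$, with $\sigma\in W$ and $z\in\ZZ^\mu_0$.
\end{Definition*}

For $z\in\N_\eta$ let $\OO(z)$ be the $K$-span of the $T(wz)$ with $w\in W$, and
put $L(z)=H\,T(z)\subset\OO(z)$. Then $V_K=\bigoplus_{z\in\N_\eta}\OO(z)$ as a
$K\#W$-module.

\begin{Lemma*}
For $z\in\N_\eta$, each of the families
$(\partial_\sigma T(z))_{\sigma\in W^z}$ and $(D_\sigma T(z))_{\sigma\in W^z}$
is a $B$-basis of $L(z)$. Moreover $L_\eta=\bigoplus_{z\in\N_\eta}L(z)$, and
this is the $H$-submodule of $V_K$ generated by all the tableaux.
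\end{Lemma*}
\begin{proof}
If $\sigma\notin W^z$, write $\sigma=\sigma's$ as in \ref{shuffles}. Then
$\partial_\sigma T(z)=\partial_{\sigma'}\partial_sT(z)=0$, because $s$ fixes
$T(z)$. So the first family spans $L(z)$ over $B$. Since $W\subset H$, the
module $L(z)$ contains every $T(wz)$, and therefore the family spans $\OO(z)$
over $K$. It has $|W^z|=\dim_K\OO(z)$ members, so it is linearly independent.
By Lemma \ref{L:H}(c) the second family is obtained from the first by a
unitriangular matrix over $B$, so it is also a basis.

This shows that $\bigoplus_zL(z)\subset L_\eta$. The left hand side is an
$H$-module containing all tableaux, hence all derived tableaux, so equality
holds.
\end{proof}

\begin{Theorem}\label{T:stable}
The lattice $L_\eta$ is stable under the action of $U$.
\end{Theorem}
\begin{proof}
Since $U$ commutes with $H$, it suffices to show that $y=E\,T(z)$ lies in
$L_\eta$ when $z\in\N_\eta$ and $E$ is a generator. This is clear for
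$E=E_{k,k}$, so let $E=E_k^\pm$. Let $\Delta$ be the product of the $\alpha_t$
over all transpositions $t\in W_z$. The denominator of $e^\pm_{k,i}(x+z)$ is
the product of the factors $x_{k,i}-x_{k,j}+z_{k,i}-z_{k,j}$ with $j\neq i$.
Such a factor is a unit of $B$ unless the transposition $t$ of $(k,i)$ and
$(k,j)$ lies in $W_z$, in which case it is $\pm\alpha_t$. Hence
$\Delta y\in L_\eta$.

Each transposition $t\in W_z$ fixes $T(z)$, so it fixes $y$, and it changes the
sign of $\Delta$. By Lemma \ref{L:H}(b),
\[
  \Delta y=\tfrac12\,\alpha_t\cdot\alpha_t^{-1}(1-t)(\Delta y)\in\alpha_tL_\eta .
\]
Thus the coordinates of $\Delta y$ in a $B$-basis of $L_\eta$ are divisible by
each prime factor $\alpha_t$ of $\Delta$. They are therefore divisible by
$\Delta$, and $y\in L_\eta$.
\end{proof}

\numpar\textbf{Specialization.}\label{special}
A point $v$ is \emph{fully $\eta$-critical} if, in each row $k<n$, entries in
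the same block are equal and entries in different blocks are incongruent modulo
$\ZZ$. Every character of $\Gamma$ is of the form $\chi_{v+z}$ for some
refinement $\eta$, some fully $\eta$-critical $v$ and some $z\in\N_\eta$: just
arrange each row of a representative so that congruent entries are adjacent and
weakly decreasing.

Fix a fully $\eta$-critical point $v$. It is fixed by $W$, and none of the
polynomials inverted in $B$ vanishes at it. So evaluation at $v$ is a
homomorphism $B\to\CC$, whose kernel we denote by $\m$.

\begin{Definition*}
We set $V(T(v))=(B/\m)\otimes_BL_\eta=L_\eta/\m L_\eta$. This is a $U$-module by
Theorem \ref{T:stable}.
\end{Definition*}

Write $[y]$ for the class of $y\in L_\eta$, and $V(z)$ for the image of $L(z)$.
By Lemma \ref{L:basis},
\begin{equation}\label{sum}
  V(T(v))=\bigoplus_{z\in\N_\eta}V(z),\qquad\dim V(z)=\eta!/\epsilon(z)!,
\end{equation}
and the $[\partial_\sigma T(z)]$ with $\sigma\in W^z$ form a basis of $V(z)$.
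This is the basis of specialized derived tableaux of \cite{RZ}. Indeed
$(1-s)L_\eta=\alpha_s\partial_sL_\eta\subset\m L_\eta$ for $s$ simple, so $W$
acts trivially on $V(T(v))$ and $[D_\sigma T(z)]=[\partial_\sigma T(z)]$.

Since $\sigma(f)(v)=f(v)$, Lemma \ref{L:H}(a) gives
\begin{equation}\label{triangular}
  [\partial_\sigma(fT(z))]\in f(v)\,[\partial_\sigma T(z)]
  +\sum_{\ell(\tau)<\ell(\sigma)}\CC\,[\partial_\tau T(z)]
  \qquad(f\in B,\ \sigma\in W).
\end{equation}

\begin{Example*}
Let $W=\{1,s\}$, where $s$ exchanges $(k,1)$ and $(k,2)$. If $z_{k,1}>z_{k,2}$,
then $L(z)$ has basis $T(z)$ and $(T(z)-T(sz))/\alpha_s$. If $sz=z$, then
$L(z)=B\,T(z)$ and $e^+_{k,1}(x+z)=g/\alpha_s$ with $g\in B$. In this case the
two terms of $E_k^+T(z)$ with a pole at $v$ add up to
$\partial_s(g\,T(z+\delta^{k,1}))$, which visibly lies in $L_\eta$.
\end{Example*}

\begin{Theorem}\label{T:main}
For every fully $\eta$-critical point $v$, the module $V(T(v))$ is a
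Gelfand-Tsetlin module with support $\{\chi_{v+z}\mid z\in\N_\eta\}$. These
characters are pairwise distinct, and $V(T(v))[\chi_{v+z}]=V(z)$. In particular
$\chi_{v+z}$ has multiplicity $\eta!/\epsilon(z)!$.
\end{Theorem}
\begin{proof}
\emph{Support and multiplicities.} For $c\in\Gamma$ we have
$c\,\partial_\sigma T(z)=\partial_\sigma\big(\iota(c)(x+z)\,T(z)\big)$. By
\eqref{triangular}, $c-\chi_{v+z}(c)$ sends $[\partial_\sigma T(z)]$ into the
span of the $[\partial_\tau T(z)]$ with $\ell(\tau)<\ell(\sigma)$. So
$(\ker\chi_{v+z})^{\ell(\sigma)+1}$ kills $[\partial_\sigma T(z)]$, and
$V(z)\subset V(T(v))[\chi_{v+z}]$.

Suppose $\chi_{v+z}=\chi_{v+z'}$ with $z,z'\in\N_\eta$. Then each row $k<n$ of
$v+z'$ is a permutation of the same row of $v+z$. This permutation preserves
blocks, since different blocks carry different classes modulo $\ZZ$. Thus
$z'\in Wz$, and $z'=z$. Together with \eqref{sum}, this proves everything except
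finite generation.

\smallskip
\emph{Finite generation.} Let $M\subset V(T(v))$ be a $U$-submodule. Being
$\Gamma$-stable, it is the sum of the spaces $M\cap V(z)$. Call a step from
$z\in\N_\eta$ to $z'=z\pm\delta^{k,i}\in\N_\eta$ \emph{allowed} if the entry
$(v+z)_{k,i}$ differs from the other entries of row $k$ of $v+z$ and from all
entries of row $k\pm1$, with the same sign. We claim that in this case
$V(z)\subset M$ implies $V(z')\subset M$.

The hypothesis ensures that $f=e^\pm_{k,i}(x+z)$ lies in $B$ and that
$f(v)\neq0$. For $j\neq i$, the value $(v+z)_{k,i}$ occurs in row $k$ of
$v+z\pm\delta^{k,j}$ but not in row $k$ of $v+z'$, so
$z\pm\delta^{k,j}\notin Wz'$. Hence the component of $E_k^\pm T(z)$ in
$\OO(z')$ is $fT(z')$, and that of $E_k^\pm\partial_\sigma T(z)$ is
$\partial_\sigma(fT(z'))$. So $M$ contains $[\partial_\sigma(fT(z'))]$ for all
$\sigma\in W$. The claim follows from \eqref{triangular} by induction on
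$\ell(\sigma)$.

Now order the positions of rows $1,\dots,n-1$ lexicographically. Choose
$u\in\ZZ^\mu_0$ such that the real parts of the entries of $v+u$ at these
positions decrease strictly and exceed all real parts in row $n$. Then
$u\in\N_\eta$. Given $z\in\N_\eta$, take an integer $r\geq0$ with
$u_{k,i}+r\geq z_{k,i}$ at all these positions. We go from $u$ to $z$ by unit
steps, in two passes.

First go through the positions in order, raising each entry $r$ times. The real
parts remain strictly decreasing and above those of row $n$, so all these steps
are allowed. Then go through the positions in reverse order, lowering each entry
to its value in $v+z$. While $(k,i)$ is being lowered, the entries in row $k-1$
and those to its left in row $k$ have larger real part. The entries to its right
have reached their final values. Those in other blocks are incongruent to it
modulo $\ZZ$, and those in the same block are at most $(v+z)_{k,i}$, hence
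smaller than the entry about to be lowered. So we stay in $\N_\eta$, and these
steps are allowed too.

By the claim, the submodule generated by $V(u)$ contains every $V(z)$. Thus the
finite dimensional space $V(u)$ generates $V(T(v))$.
\end{proof}

By \ref{special}, every character of $\Gamma$ lies in the support of one of the
modules $V(T(v))$.

\end{document}
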